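\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\rcal}{\mathcal{R}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ttc}{\mathrm{TTC}_{\succ}}
\newcommand{\Roi}{\rcal(\hcal)}
\newcommand{\Rone}{\rcal^{\circ}(\hcal)}
\newcommand{\Rtie}{\rcal^{\mathrm{tie}}(\hcal)}
\newcommand{\Rstar}{\rcal^{*}(\hcal)}

\title{Shapley-Scarf Markets beyond Objective Indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

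\begin{abstract}
Sandholtz and Tai show that objective indifferences domains are the maximal domains on which top trading cycles (TTC) is Pareto efficient and core-selecting for every fixed tie-breaking rule. They obtain the same conclusion for group strategy-proofness among symmetric domains. We strengthen these theorems in three ways. First, we determine the symmetric enlargements of an objective indifferences domain with at least two types on which even one tie-breaking rule is efficient. Second, we drop symmetry and characterize all domains on which TTC is group strategy-proof for every tie-breaking rule. Third, we allow arbitrary mechanisms. Objective indifferences domains are then never maximal for the three properties. A maximal domain is obtained by letting each agent either tie his two worst types or single out one worst house.
\end{abstract}

\section{Introduction}

Dormitory rooms, school seats and public housing units are often reallocated without money among people who already hold one. The basic model of such markets is due to \citet{SS74}. With strict preferences, Gale's \emph{top trading cycles} (TTC) algorithm finds the unique core allocation \citep{RP77}, and it is Pareto efficient and group strategy-proof \citep{Bird84,Moulin95,ST24}. When preferences have ties, the simplest remedy is to break them by a fixed rule and then run TTC \citep{Ehlers14}. Efficiency, core selection and group strategy-proofness can then all fail.

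\citet{ST26} identify a setting in which they survive. Under \emph{objective indifferences}, houses come in types, and two houses are tied exactly when they have the same type. They prove that these are precisely the maximal domains on which TTC is efficient, and precisely those on which it is core-selecting. For group strategy-proofness they prove the same among \emph{symmetric} domains, which allow the reverse of every strict comparison that they allow. A two-agent example shows that their statement fails without symmetry.

These theorems leave three questions open. Maximality there means that on any larger domain \emph{some} tie-breaking rule fails, but a designer needs only one rule that works. Can she find one? On which asymmetric domains is TTC group strategy-proof? And can a mechanism other than TTC keep the three properties on a larger domain?

Theorem \ref{thm:pe} answers the first question for symmetric domains containing an objective indifferences domain with at least two types. If every type has at least two houses, \emph{every} tie-breaking rule is inefficient on every such enlargement. In general, the only preferences that can be added tie the two worst types, one of which must be a single house. One explicit tie-breaking rule accommodates all of these and has all three properties.

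Theorem \ref{thm:gsp} answers the second question completely. With no assumption on the domain, it gives a necessary and sufficient condition for TTC to be group strategy-proof under every tie-breaking rule. Agents may disagree about a tie, but the tied houses must then fall into two unanimously ordered levels, one of them a single house, and a further condition restricts the houses ranked below them.

Theorem \ref{thm:any} addresses the third question. Let each agent either report objective indifferences, or tie his two worst types, or put one house of his worst type below all others. We construct an individually rational, efficient, core-selecting and group strategy-proof mechanism on this domain. If any further preference is added, no mechanism at all is both core-selecting and group strategy-proof. Among domains that contain objective indifferences and treat the houses of a type alike, this is the unique maximal one.

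Besides \citet{ST26}, the closest work is \citet{Ehlers02}. For house allocation without endowments, he finds the unique maximal domain containing all strict preferences on which efficiency and group strategy-proofness are compatible. It allows one tie, of any length, at the bottom of a ranking. The idea that indifference is tolerable only at the bottom is therefore his. We find that with endowments and core selection the tie can cover only two types, and that identical copies make room for a second kind of preference. On the full domain of weak preferences, \citet{AM11} and \citet{JM12} give efficient, strategy-proof and core-selecting mechanisms, and \citet{Ahmad21} shows that they resist coalitions in which every member must strictly gain. We use the stronger requirement that also covers indifferent members. \citet{Klaus26} shows that TTC with fixed tie-breaking is not the only individually rational, efficient and group strategy-proof mechanism under objective indifferences. This is one reason to ask for limits that apply to all mechanisms.

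Section \ref{sec:model} sets up the model and Section \ref{sec:ttc} recalls TTC with fixed tie-breaking. Section \ref{sec:results} states the results, and Section \ref{sec:concl} lists what remains open. Appendix \ref{app} contains the proofs.

\section{Model}\label{sec:model}

There are agents $N=\{1,\dots,n\}$, with $n\ge2$, and each owns one house. A house carries the label of its owner, so every set of houses is also a set of agents. An \textbf{allocation} is a permutation $x$ of $N$, under which agent $i$ receives house $x_i$.

A preference $R_i$ is a complete and transitive relation on houses, with strict part $P_i$ and indifference part $I_i$. A \textbf{domain} $\rcal$ is a non-empty set of preferences, common to all agents, and a profile is an element of $\rcal^n$. We write $R_\alpha,R_\beta,\dots$ for members of a domain. A comparison involving a set of houses is meant to hold for each house in the set. A preference \textbf{splits} a set if it is not indifferent among all houses of that set.

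Let $\hcal$ be a partition of the houses into \textbf{types}. The \textbf{objective indifferences} domain $\Roi$ consists of all preferences whose indifference classes are the types. If all types are single houses, it is the domain of strict preferences.

\subsection{Mechanisms}

Fix a profile $R$. An allocation $x$ \textbf{weakly dominates} $y$ if $x_iR_iy_i$ for all $i$. A coalition $Q$ \textbf{blocks} $x$ if there is a permutation $z$ of $Q$ such that $z_iR_ix_i$ for all $i\in Q$, strictly for some $i\in Q$. The \textbf{core} is the set of unblocked allocations, and it may be empty. An allocation that weakly dominates a core allocation is itself in the core.

A \textbf{mechanism} $f$ maps profiles to allocations. We use four axioms.

\medskip\noindent\textbf{Individual rationality (IR).} $f_i(R)\,R_i\,i$ for all $R$ and $i$.

\smallskip\noindent\textbf{Pareto efficiency (PE).} For all $R$, the coalition $N$ does not block $f(R)$.

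\smallskip\noindent\textbf{Core-selecting (CS).} $f(R)$ is in the core whenever the core is non-empty.

\smallskip\noindent\textbf{Group strategy-proofness (GSP).} No coalition can change its reports within $\rcal$ so that all its members are weakly better off and one is strictly better off.

\medskip
An agent who gains from a change of reports can always be added to the coalition. This gives the form of GSP that we use.

\begin{fact}\label{fact:gsp}
$f$ is GSP if and only if, whenever $f_i(R')R_if_i(R)$ for every $i$ with $R'_i\ne R_i$, the allocation $f(R)$ weakly dominates $f(R')$ under $R$.
\end{fact}

\subsection{Maximality}

We distinguish two notions. As in \citet{ST26}, a domain is \textbf{maximal for TTC} and an axiom if TTC satisfies the axiom there for every tie-breaking rule, and this is true of no strictly larger domain. A domain is \textbf{maximal for existence} and a list of axioms if some mechanism satisfies them there, and none does on any strictly larger domain. The second notion is the customary one.

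A domain is \textbf{symmetric} if, whenever one of its preferences ranks $h$ strictly above $h'$, another ranks $h'$ strictly above $h$. Given $\hcal$, it is \textbf{neutral} if it is closed under exchanging the names of two houses of the same type.

\section{Top trading cycles with fixed tie-breaking}\label{sec:ttc}

A \textbf{tie-breaking profile} $\succ$ gives each agent $i$ a linear order $\succ_i$ on houses. In the mechanism $\ttc$, each remaining agent $i$ points to the $\succ_i$-first of his favorite remaining houses. Some cycle is selected, its members receive the houses they point to and leave, and the step is repeated. We call the resulting sequence of cycles a \textbf{run}. The same procedure is defined on any \textbf{submarket}, that is, any set of agents with their own houses.

\begin{fact}\label{fact:run}
All runs give the same allocation, and it is individually rational. If this allocation permutes a set $S$, then its restriction to $S$ is the $\ttc$ allocation of the submarket $S$.
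\end{fact}

The first sentence is standard. The second holds because deleting cycles from a run leaves a run for the agents in the other cycles. We also use the positive half of the theorems of Sandholtz and Tai.

\begin{fact}[{\citealp[Theorems 1 and 2, Corollary 1]{ST26}}]\label{fact:st}
On $\Roi$, every $\ttc$ is PE, CS and GSP, and any two core allocations of a profile give each agent the same type.
\end{fact}

\section{Results}\label{sec:results}

A preference in $\Roi$ can be modified at the bottom in two ways. A \textbf{bottom tie} merges its last two types into one indifference class. A \textbf{demotion} moves one house of its last type below all other houses, provided this type has at least two houses. No preference is modified more than once. We define three domains:
\begin{itemize}
\item $\Rone$ adds to $\Roi$ the bottom ties in which at least one of the two types is a single house;
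\item $\Rtie$ adds to $\Roi$ all bottom ties;
\item $\Rstar$ adds to $\Roi$ all bottom ties and all demotions.
\end{itemize}

\subsection{Pareto efficiency and core-selecting}

A well-chosen tie-breaking rule can work on a domain where other rules fail.

\begin{example}\label{ex:chain}
Let the types be $\{1,2\}$ and $\{3\}$, and add total indifference to $\Roi$. Use the orders $2\succ_13\succ_11$, $\;3\succ_22\succ_21$ and $1\succ_32\succ_33$. Suppose agent 3 prefers the type $\{1,2\}$ and agent 1 is indifferent. If agent 2 prefers house 3, the cycle $1\to2\to3\to1$ gives it to him. If he prefers his own type, he leaves first, and agent 1 then trades with agent 3. Both outcomes are efficient.
\end{example}

The indifferent agent passes his turn to the next owner of his type and trades only as a last resort. On symmetric domains, this device marks the limit of what tie-breaking can do.

\begin{thm}\label{thm:pe}
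Let $\hcal$ have at least two types, and let $\rcal\supseteq\Roi$ be symmetric. The following are equivalent:
\begin{enumerate}
\item Some $\ttc$ is PE on $\rcal$.
\item Some $\ttc$ is PE, CS and GSP on $\rcal$.
\item $\rcal\subseteq\Rone$.
\end{enumerate}
\end{thm}
\begin{proof}
Appendix \ref{app:pe}.
\end{proof}

In particular, if no type is a single house, then every $\ttc$ fails PE on every symmetric domain strictly containing $\Roi$. The next example shows that symmetry is needed.

\begin{example}
Suppose no preference ties houses of different types, and within a type every preference weakly favors higher labels. Break all ties toward the lowest label. Let $x$ be the outcome, let $y$ weakly dominate $x$, and go through the agents in order of removal. If $y_i\ne x_i$, then $y_i$ was available when $i$ left, so it is a higher-labeled house of the same type as $x_i$. Exchanging these two houses in $y$ hurts nobody. Such exchanges turn $y$ into $x$, so $x$ weakly dominates $y$. Thus this $\ttc$ is PE.
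\end{example}

\subsection{Group strategy-proofness}

The manipulation in \citet{ST26} uses two houses that can be tied and can also be ranked in both directions. One might guess that excluding such pairs is enough for GSP. It is not.

\begin{example}\label{ex:three}
Let $n=3$, and let the domain consist of total indifference and the ranking $1\,P\,2\,P\,3$. Agents 1 and 2 are indifferent, and agent 3 has the strict ranking. Let $\succ_1$ put house 2 first, and let $1\succ_23\succ_22$. Under truthful reports, agents 1 and 2 swap and agent 3 keeps his house. If agent 1 reports the strict ranking, he keeps his house, and agents 2 and 3 swap. Agent 3 gains at no cost to agent 1.
\end{example}

The exact condition is the following.

\begin{defn}
A domain $\rcal$ has \textbf{harmless ties} if the following hold whenever $R_\alpha,R_\beta\in\rcal$ and $A$ is an indifference class of $R_\alpha$ that $R_\beta$ splits.
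\begin{enumerate}
\item[(H1)] $A$ is the union of disjoint non-empty sets $A^+$ and $A^-$, at least one of which is a single house. No preference in $\rcal$ splits $A^+$ or $A^-$, and every preference in $\rcal$ weakly prefers $A^+$ to $A^-$.
\item[(H2)] If $d\notin A$, $A^+R_\alpha d$ and $A^+R_\beta d$, then every preference in $\rcal$ strictly prefers $A$ to $d$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:gsp}
Let $\rcal$ be any domain. Every $\ttc$ is GSP on $\rcal$ if and only if $\rcal$ has harmless ties.
\end{thm}
\begin{proof}
Appendix \ref{app:gsp}.
\end{proof}

Any manipulation involves an agent who is indifferent over some class $A$ and misreports in order to move from $A^-$ to $A^+$. By (H2), the owners of $A$ who are still present at that point trade only with each other. By (H1), none of them can gain, because either the manipulator has taken the only good house or he was going to take the only bad one.

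The condition can be checked in time polynomial in $n$ and $|\rcal|$. In a symmetric domain (H1) can never hold, so harmless ties means that all preferences have the same indifference classes. This recovers Theorem 2 of \citet{ST26}. We can also list the maximal domains that contain a given objective indifferences domain.

\begin{cor}\label{cor:max}
For each type $B$ with $|B|\ge2$, choose an ordered partition $(B^+,B^-)$ into two non-empty sets, at least one of which is a single house. Add to $\Roi$ every preference obtained from one of its members by ranking $B^+$ above $B^-$ within the last type $B$. The resulting domains are exactly the domains containing $\Roi$ that are maximal for TTC and GSP.
\end{cor}
\begin{proof}
Appendix \ref{app:gsp}.
\end{proof}

Hence the strict domain is the only objective indifferences domain that is maximal for TTC and GSP.

\subsection{Arbitrary mechanisms}

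We now stop requiring the mechanism to be TTC.

\begin{thm}\label{thm:any}
Let $\hcal$ be any partition.
\begin{enumerate}
\item On $\Rstar$ there is a mechanism that is IR, PE, CS and GSP.
\item On no domain strictly containing $\Rstar$ is there a mechanism that is CS and GSP.
\item If a neutral domain $\rcal\supseteq\Roi$ admits a mechanism that is CS and GSP, then $\rcal\subseteq\Rstar$.
\end{enumerate}
\end{thm}
\begin{proof}
Appendix \ref{app:any}.
\end{proof}

Thus $\Rstar$ is maximal for existence and the three axioms PE, CS and GSP, while $\Roi$ never is. The mechanism first breaks bottom ties in the way that is best for all agents at once, and runs TTC. It then reshuffles houses within each type so that, where possible, nobody receives a house he demoted. Outside $\Rstar$, indifferent agents can decide which of two other agents receives a scarce house, and no mechanism can satisfy both.

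When copies are never distinguished, core selection can be replaced by the more familiar axioms.

\begin{cor}\label{cor:copies}
Suppose $\rcal\supseteq\Roi$ and no preference in $\rcal$ splits a type. Then $\rcal$ admits an IR, PE and GSP mechanism if and only if $\rcal\subseteq\Rtie$.
\end{cor}
\begin{proof}
Appendix \ref{app:any}.
\end{proof}

For instance, the largest such domain containing all strict preferences allows only the last two houses to be tied. The next example shows that part 3 of the theorem needs neutrality.

\begin{example}\label{ex:neutral}
Let $n\ge3$, with a single type. Each agent is either totally indifferent, or wants house 1 and is indifferent among the rest. This domain is not contained in $\Rstar$. Let agent 1 swap with the lowest-labeled agent who wants house 1, and let nobody trade if agent 1 wants it or nobody does. This mechanism is IR and PE. It is GSP because the winner can be displaced only by changing his own report. It is CS because its outcome is unblocked unless agent 1 is indifferent and two other agents want his house, and then the core is empty.
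\end{example}

\section{Conclusion}\label{sec:concl}

Objective indifferences domains can be enlarged without losing efficiency, core selection or group strategy-proofness. If the houses of a type are treated alike, however, this can happen only at the very bottom of a ranking, whichever mechanism is used. For TTC under all tie-breaking rules, Theorem \ref{thm:gsp} and Theorem 1 of \citet{ST26} together settle each of the three axioms on every domain.

Two classifications remain incomplete. Theorem \ref{thm:pe} does not cover asymmetric domains or markets with a single type. And although $\Rstar$ is maximal among all domains, Example \ref{ex:neutral} shows that there can be other maximal domains that are not neutral. We have not determined them.

\appendix
\section{Proofs}\label{app}

Given $\hcal$, an agent is \textbf{passive} if his preference lies in $\Roi$ and ranks his own type first. Phrases such as ``ranks $C$ first'' always refer to a preference in $\Roi$. In a submarket with two types, neither of which he splits, an agent is a \textbf{stayer} if he strictly prefers his own type, a \textbf{mover} if he strictly prefers the other type, and \textbf{flexible} if he is indifferent.

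A \textbf{refinement} of a profile $R\in\Rtie^n$ is a profile in $\Roi^n$ obtained by breaking each bottom tie in favor of one of its two types. While at least three types remain, each agent has a unique favorite remaining type, so he points to the same house under $R$ and under all its refinements. We may therefore choose their runs to agree until at most two types remain. We call what is left the \textbf{residual market}.

Both of our constructions rest on the following lemma.

\begin{lem}\label{lem:refine}
Fix $\succ$, and let $g$ be a mechanism on a domain $\rcal\subseteq\Rtie$. Suppose that for every profile $R$ and every refinement $\hat R$ of $R$, the allocation $g(R)$ weakly dominates $\ttc(\hat R)$ under $R$. Then $g$ is IR, PE and GSP, and $g(R)$ weakly dominates every core allocation. In particular, $g$ is CS.
\end{lem}

\begin{proof}
Fix $R$ and let $x=g(R)$. For an allocation $y$, let $R^y$ be a refinement that breaks the tie of each agent $i$ in favor of the type of $y_i$, whenever that type is involved in the tie. Then
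\begin{equation}\label{eq:favor}
y_iR_ih\iff y_iR^y_ih\qquad\text{for all $i$ and $h$.}
\end{equation}
Let $z^y=\ttc(R^y)$. If $y$ weakly dominates $z^y$ under $R$, then it does so under $R^y$, and by Fact \ref{fact:st} the two allocations give each agent the same type. In particular, $x$ assigns the same types as $z^x$, so $g$ is IR.

If $y$ weakly dominates $x$, then it weakly dominates $z^y$, so it assigns the same types as $z^y$. Hence $x$ weakly dominates $y$, and $g$ is PE.

Let $y$ be in the core under $R$. By \eqref{eq:favor}, a coalition blocking $y$ under $R^y$ would block it under $R$. So $y$ is in the core under $R^y$, and by Fact \ref{fact:st} it assigns the same types as $z^y$. Hence $x$ weakly dominates $y$.

Finally, let $y=g(R')$, and suppose $y_iR_ix_i$ whenever $R'_i\ne R_i$. As shown above, $y$ assigns the same types as $\ttc(\hat R')$ for some refinement $\hat R'$ of $R'$. Only types matter, so we may assume $y=\ttc(\hat R')$. Define a refinement $\hat R$ of $R$ by $\hat R_i=\hat R'_i$ if $R'_i=R_i$, and $\hat R_i=R^y_i$ otherwise. Let $z=\ttc(\hat R)$. If $\hat R'_i\ne\hat R_i$, then $y_iR_ix_iR_iz_i$, so $y_i\hat R_iz_i$ by \eqref{eq:favor}. Facts \ref{fact:gsp} and \ref{fact:st} give $z_i\hat R_iy_i$ for all $i$. Therefore $x_iR_iz_iR_iy_i$ for all $i$, and $g$ is GSP.
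\end{proof}

\subsection{Pareto efficiency and core-selecting}\label{app:pe}

\noindent\textbf{Theorem \ref{thm:pe}.} \emph{Let $\hcal$ have at least two types, and let $\rcal\supseteq\Roi$ be symmetric. The following are equivalent: (1) some $\ttc$ is PE on $\rcal$; (2) some $\ttc$ is PE, CS and GSP on $\rcal$; (3) $\rcal\subseteq\Rone$.}

\medskip
Clearly (2) implies (1).

\begin{proof}[Proof that (3) implies (2)]
Let $\succ_i$ list first the houses of $i$'s type with labels above $i$, in increasing order. It then lists the houses of other types in increasing order, then house $i$, and then the rest. We verify the hypothesis of Lemma \ref{lem:refine} for $g=\ttc$.

If the residual market has a single type or no flexible agent, then $R$ and all its refinements give the same allocation. Otherwise one of its two types is a single house $b$. Let $S$ be the set of its other agents. We claim that, for any combination of stayers, movers and flexible agents:
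\begin{quote}
House $b$ leaves its owner exactly when $b$ is not a stayer and some agent in $S$ is not a stayer. It then goes to the lowest-labeled mover in $S$, or to a flexible agent if $S$ has no mover.
\end{quote}
If $b$ is a stayer, he keeps his house. Otherwise he points to the lowest remaining label in $S$. A mover in $S$ points to $b$. Any other agent in $S$ points to the next higher remaining label in $S$, if there is one. If there is none, he points to himself when he is a stayer and to $b$ when he is flexible. So stayers leave from the top of $S$ until $S$ is empty or its highest agent points to $b$. In the second case, the cycle through $b$ runs up $S$ to the first mover, or to the highest agent if there is no mover. This proves the claim.

A refinement only turns flexible agents into stayers or movers. By the claim, an agent who is a mover under $R$ and changes type under a refinement also changes type under $R$. Stayers always keep their type, and flexible agents do not care. So $\ttc(R)$ weakly dominates the outcome of every refinement.
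\end{proof}

\begin{proof}[Proof that (1) implies (3)]
Suppose $\ttc$ is PE on $\rcal$. In the profiles below, agents who are not mentioned are passive. By IR they receive their own types.

\begin{claim}\label{cl:nosplit}
No preference in $\rcal$ splits a type.
\end{claim}

Suppose some preference splits $B$. Take a house $c$ of another type $C$, and let $a$ be the $\succ_c$-first house of $B$. By symmetry there are $b\in B$ and $R_\beta\in\rcal$ with $aP_\beta b$. Let $c$ rank $B$ first, let $a$ rank $C$ first, and give $R_\beta$ to all agents in $B\setminus\{a\}$.

While $a$ and $c$ both remain, the agents in $C\cup\{a\}$ point within this set, and $c$ is the only one of them who points to $a$. So $a$ and $c$ leave in the same cycle, $c$ receives $a$, and $a$ receives a house in $C$. The houses in $B\setminus\{a\}$ are then left for the agents in $B\setminus\{a\}$. Whoever receives $b$ would gain by swapping with $c$, who is indifferent. This contradicts PE.

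\begin{claim}\label{cl:bottom}
If $R_\beta\in\rcal$ ties two types $B_1$ and $B_2$, then it ranks every other type strictly above them.
\end{claim}

Suppose $B_1R_\beta C$ for a third type $C$. Take $a\in B_1$, $b\in B_2$ and $c\in C$. Let the ranking of $a$ begin $C,B_2,B_1$, let that of $b$ begin $C,B_1,B_2$, and give $R_\beta$ to $c$. These three agents receive one house from each of the three types.

Agent $c$ does not receive $C$, since a swap with $a$ would then be a Pareto improvement. Without loss of generality, $a$ receives $C$. By PE, $b$ then receives $B_1$ and $c$ receives $B_2$. Agent $b$ points to $B_1$ only after all of $C$ has left. So the agents removed before his cycle include $a$ and $c$. These agents receive exactly their own set of houses, and the passive ones keep their types. Hence $a$ and $c$ together receive the types $B_1$ and $C$, a contradiction.

\begin{claim}\label{cl:single}
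If $R_\beta\in\rcal$ ties its last two types $B_1$ and $B_2$, then one of them is a single house.
\end{claim}

Suppose both have at least two houses. The agents outside $B_1\cup B_2$ are passive and can be removed first. Each agent in $B_1\cup B_2$ can be made a stayer, a mover or flexible. The following never happens in a run:
\begin{quote}
$(\dagger)$ A cycle leaves in which a flexible agent receives a house of one type, and an agent $o$ of the other type remains afterwards.
\end{quote}
Indeed, the run up to that point does not depend on the preferences of those who remain. Make $o$ a mover and the other remaining agents stayers. Then all of them keep their types, and a swap between $o$ and the flexible agent is a Pareto improvement.

It follows that if both types are present and all remaining agents are flexible, their arrows form a single cycle through all of them. Any shorter cycle would give $(\dagger)$, whether it contains one type or both. Apply this to $B_1\cup B_2$, and let $t(i)$ be the successor of $i$ on the cycle.

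Let $s(i)$ be the $\succ_i$-first house of whichever of $B_1,B_2$ does not contain $t(i)$. As a stayer or as a mover, $i$ can point to $s(i)$. If everyone else is flexible, this creates a cycle $\Gamma$ through $i$ that omits $t(i)$. Suppose $s(i)\ne i$. Every house in $\Gamma$ except $s(i)$ goes to a flexible agent, and this includes house $i$. Since $(\dagger)$ is impossible, $\Gamma$ contains the whole type opposite to that of $i$. So $t(i)$ has the same type as $i$. The opposite type has at least two houses, so a flexible agent receives one of them, while $t(i)$ remains. This is $(\dagger)$. Therefore $s(i)=i$ for every $i$. In other words, the types alternate along $t$, and each agent's own house is his $\succ_i$-first house of his type.

Now take consecutive agents $a,b,a'$ on the cycle. It has length at least four, so $a$ and $a'$ are distinct agents of the same type. Make $b$ a stayer and everyone else flexible. Agent $b$ points to himself and leaves. The remaining arrows must again form a single cycle, and only the arrow of $a$ has changed. So $a$ points to $a'$, which contradicts $a\succ_aa'$.

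\medskip
Claims \ref{cl:nosplit}--\ref{cl:single} give $\rcal\subseteq\Rone$.
\end{proof}

\subsection{Group strategy-proofness}\label{app:gsp}

\noindent\textbf{Theorem \ref{thm:gsp}.} \emph{Let $\rcal$ be any domain. Every $\ttc$ is GSP on $\rcal$ if and only if $\rcal$ has harmless ties.}

\begin{proof}[Proof of necessity]
Suppose every $\ttc$ is GSP on $\rcal$. Write $b\trianglerighteq h$ if every preference in $\rcal$ weakly prefers $b$ to $h$.

We use a device from \citet[Lemma 1]{ST26}. Consider the remaining houses that some $R_\gamma$ ranks strictly above a given house. If their owners report $R_\gamma$ and break ties toward their own houses, they can be removed one at a time, best house first, whatever the others report. Each keeps his house. We call this \emph{clearing} those houses. In the same way, if all remaining agents have one preference and break ties toward their own houses, they all keep them.

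A \emph{fork} consists of $R_\alpha,R_\beta\in\rcal$ and houses $a,b$ with $aI_\alpha b$ and $bP_\beta a$. Fix a fork and let
\[
T=\{h: bR_\alpha h\text{ and }bR_\beta h\}.
\]
Clearing the houses $R_\alpha$-above $b$, and then the remaining houses $R_\beta$-above $b$, leaves the submarket $T$. So it suffices to find manipulations in $T$. In each one, the \emph{manipulator} has true preference $R_\alpha$, and his tie-breaking order begins $a,b$. He points to $a$ if truthful and to $b$ if he reports $R_\beta$, and he is indifferent between the two houses.

\begin{claim}\label{cl:dom}
$b\trianglerighteq h$ for every $h\in T$.
\end{claim}

Otherwise there are $R_\gamma\in\rcal$ and an $R_\gamma$-best house $d$ of $T$ with $dP_\gamma b$. Let $d$ be the manipulator. Every other agent in $T$ has $R_\gamma$ and breaks ties first toward $d$ and then toward his own house. Under truthful reports $d$ swaps with $a$, or keeps his house if $d=a$. All others, including $b$, keep their houses. If $d$ reports $R_\beta$, he swaps with $b$, and agent $b$ strictly gains. This contradicts GSP.

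\begin{claim}\label{cl:below}
If $d\in T$ and some preference in $\rcal$ ranks $a$ strictly above $d$, then every preference in $\rcal$ does.
\end{claim}

Suppose $aP_\delta d$ and $dR_\gamma a$. Then $d\ne a$, and $d\ne b$ by Claim \ref{cl:dom}. Let $b$ be the manipulator. Agent $a$ has $R_\gamma$, with tie-breaking order beginning $b,d$. Agent $d$ has $R_\delta$, with order beginning $a,d$. Every other $h\in T$ breaks ties toward his own house, and has $R_\gamma$ if $hP_\gamma d$ and $R_\delta$ otherwise.

By Claim \ref{cl:dom}, agent $a$ points to $b$. Under truthful reports, $a$ and $b$ swap. We then clear the houses $R_\gamma$-above $d$. Everyone left has $R_\delta$ and keeps his house, so $d$ receives $d$.

If $b$ reports $R_\beta$, he keeps his house. We clear the houses $R_\gamma$-above $d$, and then those $R_\delta$-above $a$. Neither step removes $a$ or $d$, and these two now point to each other. So $d$ receives $a$ and strictly gains, contradicting GSP.

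\medskip
Now let $A$ be an indifference class of $R_\alpha$ that some preference splits. Any two houses of $A$ are either tied in every preference or belong to a fork. By Claim \ref{cl:dom}, they are comparable under $\trianglerighteq$. So $\trianglerighteq$ orders $A$ into at least two levels.

Suppose $b,a,d$ lie in three levels, in decreasing order. Then $a$ and $b$ belong to a fork with $d\in T$. Some preference ranks $a$ strictly above $d$, but $R_\alpha$ does not. This contradicts Claim \ref{cl:below}. So there are exactly two levels, an upper level $A^+$ and a lower level $A^-$.

Let $R_\beta$ split $A$. Any $a\in A^-$ and $b\in A^+$ form a fork with $R_\alpha$ and $R_\beta$, and $A\subseteq T$. A house $d$ as in (H2) lies in $T$ and satisfies $aP_\alpha d$. So Claim \ref{cl:below} gives (H2). The next claim completes (H1).

\begin{claim}
$A^+$ or $A^-$ is a single house.
\end{claim}

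Suppose $a'\in A^-\setminus\{a\}$ and $b'\in A^+\setminus\{b\}$, and let $b$ be the manipulator. Agent $a$ has $R_\alpha$, with order beginning $b,a'$. Agent $b'$ has $R_\alpha$, with order beginning $a,b'$. Agent $a'$ has $R_\beta$, with $b'$ first in his order. The other agents in $A$ have $R_\alpha$, break ties toward their own houses, and leave at once.

Under truthful reports $a$ and $b$ swap, and then $b'$ keeps his house. By (H2), so does $a'$. If $b$ reports $R_\beta$, he keeps his house, and the cycle $a\to a'\to b'\to a$ forms. Agent $a'$ strictly gains, contradicting GSP.
\end{proof}

\begin{proof}[Proof of sufficiency]
Suppose $\rcal$ has harmless ties, and fix $\succ$. We prove the following for every submarket $S$, by induction on $|S|$. By Fact \ref{fact:gsp}, the case $S=N$ is the result.
\begin{quote}
Let $x$ and $y$ be the $\ttc$ allocations of $S$ under $R$ and $R'$. If $y_iR_ix_i$ whenever $R'_i\ne R_i$, then $x_iR_iy_i$ for all $i\in S$.
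\end{quote}
The empty submarket is trivial. As in the proofs for strict preferences \citep{Moulin95,ST24}, we start where two runs diverge. Let $\Gamma$ be the first cycle of a run under $R$. If $x$ and $y$ agree on $\Gamma$, we apply Fact \ref{fact:run} and the induction hypothesis to $S\setminus\Gamma$. So assume they do not.

In a run under $R'$, let $\Gamma'$ be the first cycle that meets $\Gamma$, and let $Y$ be the union of the earlier cycles. Then $\Gamma\subseteq S\setminus Y$. Some $j\in\Gamma\cap\Gamma'$ has $x_j\ne y_j$, for otherwise $\Gamma\cap\Gamma'$ would be closed under $x$, and $x$ and $y$ would agree on $\Gamma$.

Put $a=x_j$ and $b=y_j$. Both lie in $S\setminus Y$. Agent $j$ points to $a$ in $S$ under $R_j$, and to $b$ in $S\setminus Y$ under $R'_j$. Hence $R'_j\ne R_j$, and so $bR_ja$. It follows that $aI_jb$ and $a\succ_jb$, and therefore $bP'_ja$. Thus $R'_j$ splits the indifference class $A$ of $R_j$ that contains $a$ and $b$, with $b\in A^+$ and $a\in A^-$.

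Partition $S\setminus Y$ into $V=(S\setminus Y)\cap A$ and $Z=(S\setminus Y)\setminus A$. House $b$ is best in $S\setminus Y$ under both $R_j$ and $R'_j$. By (H2), every preference in $\rcal$ strictly prefers $A$ to $Z$. Since $y$ permutes $S\setminus Y$ and is IR under $R'$, it permutes $V$ and it permutes $Z$. We treat $V$, $Y$ and $Z$ in turn.

\smallskip\noindent\emph{Agents in $V$.} Suppose $A^+=\{b\}$. Agent $j$ is indifferent between $x_j$ and $y_j$. Every other $i\in V$ has $y_i\in A^-$, so $x_i\,R_i\,i\,R_i\,y_i$. Suppose instead $A^-=\{a\}$. Agent $a$ belongs to $\Gamma$, so $x_a$ is one of his favorite houses in $S$. Every other $i\in V$ owns a house in $A^+$ and has $y_i\in A$, so again $x_i\,R_i\,i\,R_i\,y_i$.

\smallskip\noindent\emph{Agents in $Y$.} Let $z$ be the $\ttc$ allocation of $S$ when the agents in $Y$ report as in $R'$ and all others report as in $R$. The cycles making up $Y$ can be removed first, and $\Gamma$ can be removed next. So $z=y$ on $Y$ and $z=x$ on $\Gamma$. By Fact \ref{fact:run}, the restrictions of $x$ and $z$ to $S\setminus\Gamma$ are $\ttc$ allocations of that submarket. Any agent whose report differs between them lies in $Y$ and has $z_i=y_i\,R_i\,x_i$. The induction hypothesis, together with $z=x$ on $\Gamma$, gives
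\begin{equation}\label{eq:hybrid}
x_iR_iz_i\qquad\text{for all }i\in S.
\end{equation}
In particular, $x_iR_iy_i$ for all $i\in Y$.

\smallskip\noindent\emph{Agents in $Z$.} The allocation $z$ also permutes $S\setminus Y$, so by IR it permutes $Z$. On $Z$, therefore, $z$ and $y$ are the $\ttc$ allocations of the submarket $Z$ under $R$ and $R'$. If $i\in Z$ and $R'_i\ne R_i$, then $y_iR_ix_iR_iz_i$ by \eqref{eq:hybrid}. Since $a\notin Z$, the induction hypothesis applies and gives $z_iR_iy_i$ for all $i\in Z$. By \eqref{eq:hybrid} again, $x_iR_iy_i$ for all $i\in Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
In each listed domain, the only indifference classes that are ever split are types, and (H1) holds for them. A preference that splits a type ranks it last, so (H2) is vacuous. Hence these domains have harmless ties. None of them contains another.

Conversely, let $\rcal\supseteq\Roi$ have harmless ties. Houses of different types are ranked in both directions within $\Roi$, so by (H1) no preference in $\rcal$ ties them. Suppose $R_\beta$ splits a type $B$, and take $R_\alpha\in\Roi$ that ranks $B$ first. By (H1), $R_\beta$ splits $B$ according to a partition $(B^+,B^-)$ of the stated form, which does not depend on $R_\beta$. No house $d\notin B$ is below $B$ in every preference of $\Roi$. So (H2) gives $dP_\beta B^+$ for all $d\notin B$. Thus $B$ is last in $R_\beta$, and $R_\beta$ splits no other type. Hence $\rcal$ lies in a listed domain, and Theorem \ref{thm:gsp} gives the result.
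\end{proof}

\subsection{Arbitrary mechanisms}\label{app:any}

\noindent\textbf{Theorem \ref{thm:any}.} \emph{(1) $\Rstar$ admits an IR, PE, CS and GSP mechanism. (2) No strictly larger domain admits a CS and GSP mechanism. (3) Every neutral domain that contains $\Roi$ and admits a CS and GSP mechanism is contained in $\Rstar$.}

\begin{proof}[Proof of (1)]
\emph{Bottom ties.} Let every agent break ties toward the lowest label. We show that each $R\in\Rtie^n$ has a refinement whose $\ttc$ allocation weakly dominates, under $R$, those of all other refinements. Only a residual market with two types needs attention.

Under a refinement, only the lowest-labeled remaining agent of each type is pointed to. If he is a stayer, he leaves with his house. If both such agents are movers, they swap. So if the two types have $m_1$ and $m_2$ movers, then the $\min(m_1,m_2)$ lowest-labeled movers of each type change type, and nobody else does.

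Under $R$, let $M_1,M_2$ be the movers and $F_1,F_2$ the flexible agents of the two types, with $|M_1|\ge|M_2|$. Turn exactly $\min(|F_2|,|M_1|-|M_2|)$ agents of $F_2$ into movers, and all other flexible agents into stayers. Then all of $M_2$ change type, and so do the first $\min(|M_1|,|M_2|+|F_2|)$ agents of $M_1$. Under any refinement, an agent of $M_1$ who changes type is among the first $|M_2|+|F_2|$ agents of $M_1$. So this refinement is as required. Let $g(R)$ be its allocation. Lemma \ref{lem:refine} applies to $g$.

\smallskip\noindent\emph{Demotions.} For $R\in\Rstar^n$, let $\bar R\in\Rtie^n$ be the profile with all demotions undone. An agent \emph{avoids} the house he demotes. We define $x=f(R)$ by giving each agent the same type as $g(\bar R)$ does, and assigning the houses of each type $B$ as follows.
\begin{itemize}
\item Suppose all recipients of $B$ avoid the same house $h\in B$. They all rank $B$ last, so by IR of $g$ they are the owners of $B$. Each keeps his own house, and we call agent $h$ \emph{stuck}.
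\item Otherwise, assign the houses so that no recipient gets a house he avoids. Hall's theorem allows this, since each recipient accepts at least $|B|-1$ houses and every house is accepted by someone.
\end{itemize}
Note that $hR_ih'$ implies $h\bar R_ih'$. We also use two observations.
\begin{enumerate}
\item[(i)] If $i$ is not stuck, then $x_i\bar R_ih$ implies $x_iR_ih$.
\item[(ii)] Suppose $h\in B$ is stuck, $x$ weakly dominates $y$ under $\bar R$, and $y_h\ne h$. Then $y$ gives house $h$ to another agent in $B$. That agent is worse off than under $x$, where he has his own house.
\end{enumerate}
The first holds because $i$ does not avoid $x_i$. The second holds because the agents in $B$ all rank $B$ last, so under $y$ they again receive $B$.

IR follows from (i), since stuck agents keep their houses.

For PE, suppose $y$ weakly dominates $x$ under $R$. Then it does so under $\bar R$. By PE of $g$, $x$ weakly dominates $y$ under $\bar R$. By (i), only a stuck agent can gain, and by (ii) his gain would hurt someone else.

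For GSP, let $y=f(R')$, and suppose everyone who changes his report is weakly better off. By GSP of $g$, $x$ weakly dominates $y$ under $\bar R$. By (i), only a stuck agent $h$ can gain. By (ii), some other agent then receives house $h$ and is worse off. This agent has not changed his report, so he reports that he avoids $h$. But $f$ gives an agent a house he avoids only if it is his own. So nobody gains.

For CS, let $y$ be in the core under $R$, so that $y$ is IR. We first show that $y$ is in the core under $\bar R$. Suppose $Q$ blocks it there by means of $z$. Delete from $Q$ everyone who receives his own type under $z$. The remaining set $Q'$ can still supply its members with the types that $z$ gives them, and by IR of $y$ it contains every strict gainer. A member of $Q'$ who avoids some house receives a type strictly better than his own, hence not his last type. So no member of $Q'$ receives a house he avoids, and $Q'$ blocks $y$ under $R$. This is a contradiction.

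By Lemma \ref{lem:refine}, $x$ therefore weakly dominates $y$ under $\bar R$. By (ii) and IR of $y$, each stuck agent also keeps his house under $y$. Together with (i), this shows that $x$ weakly dominates $y$ under $R$. So $x$ is in the core.
\end{proof}

For the other two parts we need profiles at which CS determines the outcome. The next lemma is a special case of the top trading segmentation argument of \citet{QW04}.

\begin{lem}\label{lem:tiers}
Let $U$ be a union of types, and let all agents outside $U$ be passive. Let $X\subseteq U$, and let $y$ be an allocation that fixes every agent outside $U$ and permutes $X$. Suppose that:
\begin{itemize}
\item each agent in $X$ receives one of his favorite houses in $U$, and all these favorites lie in $X$;
\item each agent in $U\setminus X$ receives one of his favorite houses in $U\setminus X$.
\end{itemize}
Then $y$ is in the core, and every agent is indifferent between $y$ and any core allocation. In particular, every core allocation gives the agents outside $U$ their own types, and so permutes $U$.
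\end{lem}

\begin{proof}
Order the three tiers as $N\setminus U$, $X$, $U\setminus X$. Under $y$, each agent receives a favorite house among those in his own and later tiers, and all such favorites lie in his own tier. So in a coalition blocking $y$, every member would receive a house from his own or an earlier tier, and a strict gainer would receive one from a strictly earlier tier. No permutation does this.

Let $x$ be in the core, and suppose $x$ permutes all tiers before a given one. The agents of the given tier then weakly prefer $y$ to $x$. They do not block $x$, so they are all indifferent, and $x$ permutes this tier as well. Induction on the tiers completes the proof.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Let $f$ be CS and GSP on $\rcal\supseteq\Roi$. Assume that either
\[
\text{(a) }\rcal\supseteq\Rstar\qquad\text{or}\qquad\text{(b) }\rcal\text{ is neutral.}
\]
Fix $R_\beta\in\rcal$. We show that $R_\beta\in\Rstar$.

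Agents who are not mentioned are passive. Whenever we apply Lemma \ref{lem:tiers}, the allocation $y$ is a swap of two agents, with everyone else keeping his house. A change of reports is \emph{safe} if everyone who changes is weakly better off. By Fact \ref{fact:gsp}, every agent does at least as well at the true profile as after any safe change. We use the following test.
\begin{quote}
$(\ddagger)$ Suppose a single agent $p\in U$ changes to a report in $\Roi$ at which Lemma \ref{lem:tiers} applies, and receives one of his true favorites in $U$. Then the change is safe.
\end{quote}
It suffices to show that $p$ receives a house in $U$ at the true profile. Suppose he receives a type outside $U$. Move that type to the top of the report in $(\ddagger)$. The lemma still applies, so an agent $p$ with this new preference receives a house in $U$. He would gain by misreporting, which contradicts GSP.

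\begin{claim}\label{cl:last}
If $R_\beta$ splits a type $B$, then it ranks every other type strictly above $B$.
\end{claim}

Suppose a type $C\ne B$ is not strictly above $B$. Let $U=B\cup C$, and let $W$ be the set of $R_\beta$-best houses in $U$. If $W\cap B=\emptyset$, then $W$ is a proper subset of $C$, so $R_\beta$ splits $C$, and we exchange the names of $B$ and $C$. Thus we may assume that $B$ is split and meets $W$. Take $b\in W\cap B$, and let $a$ be an $R_\beta$-best house of $B\setminus W$.

\smallskip\noindent\emph{Case (a), with $C\not\subseteq W$.} Let $c$ be an $R_\beta$-best house of $C\setminus W$. At the true profile, $b$ has a bottom tie between $B$ and $C$, and the agents in $(W\setminus\{b\})\cup\{a,c\}$ have $R_\beta$. If $b$ ranks $C$ first instead, Lemma \ref{lem:tiers} applies with $X=W\cup C$ and the swap of $b$ and $c$. If he ranks $B$ first, it applies with $X=W\cup B$ and the swap of $b$ and $a$. Both changes are safe by $(\ddagger)$. So at the true profile the agents outside $U$ receive their own types, and each of the $|W|+1$ agents in $(W\setminus\{b\})\cup\{a,c\}$ receives a house in $W$. This is impossible.

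\smallskip\noindent\emph{Case (a), with $C\subseteq W$.} Take $c\in C$. At the true profile, $b$ ranks $C$ first and $B$ second, while $a$, $c$ and the agents in $(W\cap B)\setminus\{b\}$ have $R_\beta$. Lemma \ref{lem:tiers} applies with $X=W$ and the swap of $b$ and $c$. So $c$ receives a house in $W$, and $a$ receives a house in $U\setminus W$. If $c$ ranks $C$ first instead, the lemma applies with $X=C$ and the swap of $a$ and $b$. Now both $c$ and $a$ receive houses in $W$. This contradicts GSP.

\smallskip\noindent\emph{Case (b).} Take $c\in C$. At the true profile, $a$ and $b$ have a common preference that ranks $C$ first and $B$ second, and $c$ ranks $B$ first. Let $E=\{c\}\cup((W\cap B)\setminus\{b\})$. If all of $E$ report $R_\beta$, Lemma \ref{lem:tiers} applies with $X=W\cup C$ and the swap of $b$ and $c$. The houses of $C$ then go to $b$ and the agents in $C\setminus\{c\}$. So the members of $E$ receive $B$, their true favorite type, and the change is safe. Hence $b$ and the agents in $C\setminus\{c\}$ receive $C$ at the true profile. By neutrality, $E$ can also report $R_\beta$ with $a$ and $b$ exchanged, and the same argument shows that $a$ receives $C$ at the true profile. This makes $|C|+1$ recipients of $C$, which is impossible.

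\begin{claim}\label{cl:one}
If $R_\beta$ splits a type $B$, then all houses of $B$ but one are $R_\beta$-best in $B$.
\end{claim}

Let $U=B$, and let $W$ be its set of $R_\beta$-best houses. Suppose $|B\setminus W|\ge2$. Choose distinct $a,b\in B\setminus W$ that $R_\beta$ weakly prefers to the rest of $B\setminus W$, and take $j\in W$. At the true profile, the agents in $(W\setminus\{j\})\cup\{a,b\}$ have $R_\beta$.

In case (a), let all passive agents in $B$, including $j$, report a preference that demotes $b$. Lemma \ref{lem:tiers} applies with $X=B\setminus\{b\}$ and the swap of $j$ and $a$. In case (b), let $j$ alone report $R_\beta$ with $j$ and $a$ exchanged. The lemma applies with $X=W\cup\{a\}$ and the same swap.

In both cases the agents who change receive $B$, their true favorite type, so the change is safe. Hence at the true profile the agents outside $B$ receive their own types, and $a$ and the agents in $W\setminus\{j\}$ receive houses in $W$. Reversing the roles of $a$ and $b$ shows that $b$ does too. This makes $|W|+1$ recipients of $W$, which is impossible.

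\begin{claim}\label{cl:tie}
If $R_\beta$ ties houses of two different types $B_1$ and $B_2$, then it ranks every other type strictly above them.
\end{claim}

By Claim \ref{cl:last}, neither $B_1$ nor $B_2$ is split. Suppose a third type $C$ is not strictly above them. Either $C$ is not split or it is last, so $B_1R_\beta C$. Let $U=B_1\cup B_2\cup C$, and take $a\in B_1$, $b\in B_2$ and $c\in C$. At the true profile, $c$ has $R_\beta$, while $a$ and $b$ rank $C$ first and their own types second.

If $c$ ranks $B_1$ first and $C$ second instead, Lemma \ref{lem:tiers} applies with $X=B_1\cup C$ and the swap of $a$ and $c$. The change is safe by $(\ddagger)$. So $a$ and the agents in $C\setminus\{c\}$ receive $C$ at the true profile. Using $B_2$ in place of $B_1$ shows that $b$ does too, which is impossible.

\medskip
If $R_\beta$ splits no type, Claim \ref{cl:tie} gives $R_\beta\in\Rtie$. If it splits a type $B$, then by Claim \ref{cl:last} that type is strictly last and no other type is split. By Claim \ref{cl:tie} no two types are tied, and by Claim \ref{cl:one} the split is a demotion. In both cases $R_\beta\in\Rstar$.
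\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:copies}]
The mechanism $g$ from the proof of part (1) gives existence. Conversely, let $f$ be IR, PE and GSP on $\rcal$. Suppose $R_\beta\in\rcal$ ties $B_1$ and $B_2$ and ranks a third type $C$ weakly below them. Consider the true profile in Claim \ref{cl:tie}. By IR, passive agents always receive their own types, so $c$ receives a house in $U$. If $c$ ranks $B_1$ first and $C$ second, then IR forces $b$ to receive $B_2$, and PE forces $a$ and $c$ to exchange types. This change is therefore safe, and so is the corresponding change for $B_2$. As before, $|C|+1$ agents must receive $C$ at the true profile, which is impossible.
\end{proof}

\end{document}
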